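\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\cok}{\operatorname{cok}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
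\newtheorem{definition}[theorem]{Definition}

\title{\large\textbf{A SHORT PROOF OF UNIVERSALITY FOR THE COKERNELS\\ OF RANDOM $p$-ADIC HERMITIAN MATRICES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-15mm}

\begin{abstract}
Let $\OO$ be the ring of integers of a quadratic extension of $\Q_p$. Lee showed that the cokernel of a random Hermitian matrix over $\OO$ with independent balanced entries has a universal limiting distribution, and gave a formula for it. We give a short self-contained proof which treats all quadratic extensions at once. It needs neither the classification of Hermitian lattices nor a general theorem on the moment problem, and it also applies to sparse matrices. For the ramified extensions of $\Q_2$, we show that the formula needs a correction, and we prove the corrected formula.
\end{abstract}

\section{Introduction}\label{Sec1}

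\subsection{Cokernels of random $p$-adic matrices}

Fix a prime $p$. Friedman and Washington \cite{FW89} showed that the cokernel of a large Haar random matrix over $\Z_p$ follows the distribution that Cohen and Lenstra \cite{CL84} had proposed for class groups of imaginary quadratic fields. The corresponding limits for alternating and symmetric matrices were found in \cite{BKLPR15} and \cite{CKLPW15}. Such limits turn out to persist under a very weak hypothesis on the entries.

\begin{definition}
For $0<\varepsilon<1$, a random element of $\Z_p$ is \emph{$\varepsilon$-balanced} if no residue class modulo $p$ contains it with probability greater than $1-\varepsilon$.
\end{definition}

Wood proved universality for matrices with independent $\varepsilon$-balanced entries, with and without symmetry \cite{Woo17,Woo19}. Without symmetry, Nguyen and Wood \cite{NW22} allowed $\varepsilon$ to decay with the size of the matrix. Wood's method is to compute the \emph{moments} $\EE(\#\Sur(\cok(X),G))$ of the cokernel, and then to show that they determine its distribution. Lee \cite{Lee23} carried this out for Hermitian matrices, settling a case of \cite[Open Problem 3.16]{Woo22}.

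Two recent papers return to the symmetric and alternating cases. Shen \cite{She26} obtains rates of convergence by exposing one row and column at a time. Jung, Lee and Yu \cite{JLY26} find the sharp threshold $\log n/n$ for $\varepsilon$ by a Fourier analysis of the Hom-moments. Both mention Hermitian matrices as a possible further application. As far as we know, the proof in \cite{Lee23} has remained the only one in the Hermitian case.

\subsection{Hermitian matrices and Hermitian pairings}

Let $K/\Q_p$ be a quadratic extension with nontrivial automorphism $\sigma$, ring of integers $\OO$, uniformizer $\pi$ and ramification index $e$. Put $\kappa=\OO/\pi\OO$ and $q=|\kappa|$, so that $(e,q)$ is $(1,p^2)$ or $(2,p)$. Write $X^*=\sigma(X^t)$, and let $\HH_n(\OO)$ and $\HH_n(K)$ be the groups of $n\times n$ matrices over $\OO$ and $K$ with $X^*=X$. Fix any $w$ with $\OO=\Z_p\oplus\Z_pw$. (In \cite{Lee23}, $w$ is a root of unity or a uniformizer.)

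\begin{definition}
Let $X\in\HH_n(\OO)$ be random, and write $X_{ij}=Y_{ij}+wZ_{ij}$ with $Y_{ij},Z_{ij}\in\Z_p$ for $i<j$. We call $X$ \emph{$\varepsilon$-balanced} if all the $X_{ii}$, $Y_{ij}$, $Z_{ij}$ are independent and $\varepsilon$-balanced.
\end{definition}

For example, a Haar random matrix in $\HH_n(\OO)$ is $\frac12$-balanced.

All modules below are finitely generated over $\OO$, and $\Hom$, $\Sur$, $\Aut$ refer to $\OO$-linear maps. Put $d(L)=\dim_\kappa L/\pi L$. A finite module has \emph{type} $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge1)$ if it is isomorphic to $\bigoplus_i\OO/\pi^{\lambda_i}\OO$.

A \emph{Hermitian pairing} on a module $\Gamma$ is a map $\delta:\Gamma\times\Gamma\to K/\OO$ which is $\OO$-linear in the first variable and satisfies $\delta(y,x)=\sigma(\delta(x,y))$. Its \emph{kernel} is $\{x:\delta(x,\cdot)=0\}$. For finite $\Gamma$, it is \emph{perfect} if $y\mapsto\delta(\cdot,y)$ is a bijection $\Gamma\to\Hom(\Gamma,K/\OO)$. The two sides have the same order, so this just means that the kernel is zero. We call $\delta$ \emph{admissible} if every $\delta(x,x)$ has a representative in $\Q_p$. Let $\Phi_\Gamma$ be the set of admissible perfect Hermitian pairings on $\Gamma$.

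\begin{remark}\label{rmk:adm}
If $p$ is odd or $K/\Q_p$ is unramified, then every Hermitian pairing is admissible. Indeed, there is then an $\alpha\in\OO$ with $\alpha+\sigma(\alpha)=1$. If $t\in K$ represents $\delta(x,x)$, then $\sigma(t)\equiv t\pmod\OO$, so $\alpha t+\sigma(\alpha t)\in\Q_p$ also represents $\delta(x,x)$.
\end{remark}

\subsection{Main results and outline of the paper}

Define
$$
c_K=\begin{cases}\prod_{i\ge1}\bigl(1+(-1)^ip^{-i}\bigr)&\text{if $K/\Q_p$ is unramified,}\\[2pt]
\prod_{i\ge1}\bigl(1-p^{1-2i}\bigr)&\text{if $K/\Q_p$ is ramified.}\end{cases}
$$

\begin{theorem}\label{thm:main}
Let $(\varepsilon_n)$ be a sequence in $(0,1)$ with $n\varepsilon_n/\log n\to\infty$, for instance a constant sequence. For each $n$, let $X_n\in\HH_n(\OO)$ be $\varepsilon_n$-balanced. Then for every finite module $\Gamma$,
$$
\lim_{n\to\infty}\PP(\cok(X_n)\cong\Gamma)=c_K\,\frac{|\Phi_\Gamma|}{|\Aut(\Gamma)|}.
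$$
\end{theorem}

For constant $\varepsilon_n$, this is the main theorem of Lee \cite[Theorem 1.6]{Lee23}, except that the formula there counts all perfect Hermitian pairings. By Remark \ref{rmk:adm}, the two statements are identical unless $K$ is a ramified extension of $\Q_2$. In that case the universality assertion is unchanged, but the formula has to be corrected.

\begin{remark}
Let $K/\Q_2$ be ramified. Since $\kappa=\F_2$, we have $\sigma(\pi)/\pi\equiv1\pmod\pi$, and so $1/\pi\equiv1/\sigma(\pi)\pmod\OO$. Hence $\delta(x,y)=x\sigma(y)/\pi$ is a perfect Hermitian pairing on $\kappa$, and counting all pairings would give the event $\cok(X_n)\cong\kappa$ a positive limiting probability. This event is impossible: $\det X_n\in\Z_2$, so the order of a finite cokernel is a power of $4$. Admissibility is what is needed in the proof of \cite[Theorem 2.3]{Lee23}, at the point where a pairing is lifted to a matrix in $\HH_n(K)$.
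\end{remark}

On the way we recover the moments found in \cite[Theorem 1.7]{Lee23}. For $G$ of type $\lambda$, put
\begin{equation}\label{eq:MG}
M_G=\prod_{i=1}^r q^{i\lambda_i}\,p^{-\lceil\lambda_i/e\rceil}.
\end{equation}

\begin{theorem}\label{thm:mom}
With $X_n$ as in Theorem \ref{thm:main}, we have $\EE(\#\Sur(\cok(X_n),G))\to M_G$ for every finite module $G$. If $\varepsilon_n$ is constant, the convergence is exponentially fast.
\end{theorem}

The proof has three steps, none of which separates the unramified and ramified cases.

In Section \ref{Sec2} we treat Haar random matrices. As in \cite{FW89}, we fix the image of the matrix. One change of variables then produces the set $\Phi_\Gamma$. This replaces the normal forms of Hermitian lattices \cite{Jac62} and the block computations in \cite{Lee23}, which adapt those of \cite{BKLPR15,CKLPW15}.

In Section \ref{Sec3} we pass from moments to probabilities by a telescoping sum, which also yields the constant $c_K$. This replaces Wood's moment theorem \cite[Section 8]{Woo17} and the enumeration of invertible matrices over $\kappa$. The idea of solving such moment problems by $q$-inclusion--exclusion is not ours: see Sawin \cite{Saw20}, and Sawin and Wood \cite{SW22} for a general theory.

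In Section \ref{Sec4} we show that the moments are universal. The Fourier expansion goes back to \cite{Woo17}. The closest work is \cite{JLY26}, where Hom-moments are also written as sums over $n$-tuples of pairs, with the terms having only trivial characters as the main term and with isotropic sets of size at most $|G|$ governing the estimate. We do not aim at their sharp threshold, and a two-case count (Proposition \ref{prop:count}) then suffices. It uses only the additive group of $G$ and a symmetric relation. It replaces the codes, the depth, and the robust, weak and special characters of \cite[Sections 4--5]{Lee23}.

The only results used without proof are the structure theory of modules over a principal ideal domain, the character theory of finite abelian groups, and two identities of Euler.

\section{Haar random Hermitian matrices}\label{Sec2}

Let $u_n$ be the probability that a Haar random matrix in $\HH_n(\OO)$ lies in $\GL_n(\OO)$, with $u_0=1$.

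\begin{proposition}\label{prop:haar}
Let $X\in\HH_n(\OO)$ be Haar random, and let $G$ have type $(\lambda_1,\dots,\lambda_r)$ with $r\le n$. Put $s_n=\prod_{j=0}^{r-1}(1-q^{j-n})$. Then
$$
\EE(\#\Sur(\cok(X),G))=s_nM_G,\qquad
\PP(\cok(X)\cong G)=s_nu_{n-r}\frac{|\Phi_G|}{|\Aut(G)|}.
$$
\end{proposition}

\begin{proof}
Set $\lambda_i=0$ for $i>r$, and let $D=\diag(\pi^{\lambda_1},\dots,\pi^{\lambda_n})$. By Nakayama's lemma there are $s_n|G|^n$ surjections $F:\OO^n\to G$. Such an $F$ factors through $\cok(X)$ if and only if $X\OO^n\subseteq\ker F$, and it induces an isomorphism if and only if equality holds. We have $\ker F=UD\OO^n$ for some $U\in\GL_n(\OO)$. The matrix $UXU^*$ is again Haar random, and its image is $UX\OO^n$. Therefore
\begin{align*}
\EE(\#\Sur(\cok(X),G))&=s_n|G|^n\,\PP(X\OO^n\subseteq D\OO^n),\\
|\Aut(G)|\,\PP(\cok(X)\cong G)&=s_n|G|^n\,\PP(X\OO^n=D\OO^n).
\end{align*}
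Since $X$ is Hermitian and the $\lambda_i$ are non-increasing, $X\OO^n\subseteq D\OO^n$ holds if and only if $\pi^{\lambda_i}\mid X_{ij}$ for all $i\le j$. This has probability $\prod_iq^{-(n-i)\lambda_i}p^{-\lceil\lambda_i/e\rceil}=|G|^{-n}M_G$, which proves the first formula.

For the second, let $\vol$ be the Haar measure on $\HH_n(K)$ with $\vol(\HH_n(\OO))=1$, and substitute $X=DBD^*$ with $B\in\HH_n(K)$. The substitution multiplies the $(i,j)$ entry by $\pi^{\lambda_i}\sigma(\pi)^{\lambda_j}$. This scales the measure on $K$ by $q^{-\lambda_i-\lambda_j}$ when $i<j$, and the measure on $\Q_p$ by $q^{-\lambda_i}$ when $i=j$. The product of these factors is $|G|^{-n}$. As $X\OO^n=D\OO^n$ means $D^{-1}X\in\GL_n(\OO)$, we get
$$
|G|^n\,\PP(X\OO^n=D\OO^n)=\vol\{B\in\HH_n(K):BD^*\in\GL_n(\OO)\}.
$$
Write $D_0=\diag(\pi^{\lambda_1},\dots,\pi^{\lambda_r})$ and
$$
B=\begin{pmatrix}B_0&B_1^*\\B_1&B_2\end{pmatrix},\qquad
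BD^*=\begin{pmatrix}B_0D_0^*&B_1^*\\B_1D_0^*&B_2\end{pmatrix},\qquad B_0\in\HH_r(K).
$$
If $BD^*$ is integral, then so is $B_1$, and $B_1D_0^*\equiv0\pmod\pi$. Thus $BD^*\in\GL_n(\OO)$ if and only if $B_1$ is integral, $B_2\in\GL_{n-r}(\OO)$ and $B_0D_0^*\in\GL_r(\OO)$. The first two conditions contribute the factors $1$ and $u_{n-r}$. It remains to prove that
\begin{equation}\label{eq:vol}
\vol\{B_0\in\HH_r(K):B_0D_0^*\in\GL_r(\OO)\}=|\Phi_G|.
\end{equation}

The formula $\delta(x,y)=y^*B_0x+\OO$ gives a bijection from $\HH_r(K)/\HH_r(\OO)$ to the set of admissible Hermitian pairings on $\OO^r$. For the inverse, lift the values of $\delta$ on the standard basis, choosing the diagonal lifts in $\Q_p$. The pairing $\delta$ descends to a perfect pairing on $\OO^r/D_0^*\OO^r\cong G$ if and only if its kernel $\{x\in\OO^r:B_0x\in\OO^r\}$ equals $D_0^*\OO^r$. We claim that this happens if and only if $P:=B_0D_0^*$ lies in $\GL_r(\OO)$.

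The kernel contains $D_0^*\OO^r$ exactly when $P$ is integral, and it equals $D_0^*\OO^r$ when $P\in\GL_r(\OO)$. If $P$ is integral but not in $\GL_r(\OO)$, choose $v\in\OO^r\setminus\pi\OO^r$ with $Pv\in\pi\OO^r$. Then $\pi^{-1}D_0^*v\in\OO^r$ lies in the kernel but not in $D_0^*\OO^r$. This proves the claim. So the set in \eqref{eq:vol} consists of $|\Phi_G|$ cosets of $\HH_r(\OO)$, each of volume $1$.
\end{proof}

\section{From moments to the distribution}\label{Sec3}

We first detect the condition $d(L)=d(G)$ by a $q$-analogue of the Bonferroni inequalities.

\begin{lemma}\label{lem:sieve}
Let $L$ be a module, let $G$ be a finite module with $d(G)=r$, and put
$$
T_m(L,G)=\sum_{k=0}^m(-1)^k\frac{\#\Sur(L,G\oplus\kappa^k)}{\prod_{j=1}^kq^r(q^j-1)}.
$$
Then $\#\Sur(L,G)\,1_{d(L)=r}$ is at most $T_m(L,G)$ for even $m$, and at least $T_m(L,G)$ for odd $m$.
\end{lemma}

\begin{proof}
Put $d=d(L)$ and $x=q^{d-r}$. If $d<r$, everything vanishes, so assume $d\ge r$. By Nakayama's lemma, a surjection $L\to G\oplus\kappa^k$ consists of a surjection $L\to G$ and $k$ linear forms on $L/\pi L$ that are independent modulo the $r$-dimensional space of forms coming from $G/\pi G$. Hence
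$$
\#\Sur(L,G\oplus\kappa^k)=\#\Sur(L,G)\prod_{j=1}^k(q^d-q^{r+j-1}),
$$
and so
$$
T_m(L,G)=\#\Sur(L,G)\sum_{k=0}^m\prod_{j=1}^k\frac{q^{j-1}-x}{q^j-1}
=\#\Sur(L,G)\prod_{j=1}^m\frac{q^j-x}{q^j-1},
$$
where the last equality follows by induction on $m$. The final product is $1$ if $d=r$, is $0$ if $r<d\le r+m$, and has sign $(-1)^m$ if $d>r+m$.
\end{proof}

We use Euler's identities \cite[Corollaries 2.2 and 1.2]{And76}: for $|y|,|t|<1$,
$$
\sum_{k\ge0}\frac{y^k}{\prod_{j=1}^k(1-t^j)}=\prod_{i\ge0}\frac1{1-yt^i},\qquad
\prod_{i\ge1}(1+t^i)=\prod_{i\ge1}\frac1{1-t^{2i-1}}.
$$
Apply the first with $(y,t)=(-1/p,1/q)$. Apply the second with $t=-1/p$ if $q=p^2$, and with $t=1/p$ if $q=p$. This gives
\begin{equation}\label{eq:euler}
\sum_{k\ge0}\frac{(-1/p)^k}{\prod_{j=1}^k(1-q^{-j})}=\prod_{i\ge0}\frac1{1+p^{-1}q^{-i}}=c_K.
\end{equation}

\begin{proposition}\label{prop:det}
Let $(L_n)$ be random modules such that $\EE(\#\Sur(L_n,G))\to M_G$ for every finite module $G$. Then for every finite module $\Gamma$, the probability $\PP(L_n\cong\Gamma)$ tends to a limit that does not depend on the sequence $(L_n)$. For $\Gamma=0$ the limit is $c_K$.
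\end{proposition}

\begin{proof}
Let $G$ be finite with $d(G)=r$. By \eqref{eq:MG} we have $M_{G\oplus\kappa^k}=M_G\prod_{j=1}^k(q^{r+j}/p)$. So $\EE(T_m(L_n,G))$ tends, as $n\to\infty$, to $M_G$ times the sum of the terms with $k\le m$ in the series \eqref{eq:euler}. Take expectations in Lemma \ref{lem:sieve}, let $n\to\infty$, and then let $m\to\infty$ through even and through odd values. We obtain
\begin{equation}\label{eq:restricted}
\lim_{n\to\infty}\EE\bigl(\#\Sur(L_n,G)\,1_{d(L_n)=r}\bigr)=c_KM_G.
\end{equation}
For $G=0$ this says that $\PP(L_n=0)\to c_K$.

Now let $r=d(\Gamma)$, and choose $\ell\ge1$ with $\pi^{\ell-1}\Gamma=0$. Then $L_n\cong\Gamma$ if and only if $L_n/\pi^\ell L_n\cong\Gamma$. Let $\mathcal C$ be the finite set of isomorphism classes of modules $H$ with $\pi^\ell H=0$ and $d(H)=r$. For $G\in\mathcal C$, \eqref{eq:restricted} reads
$$
\lim_{n\to\infty}\sum_{H\in\mathcal C}\#\Sur(H,G)\,\PP(L_n/\pi^\ell L_n\cong H)=c_KM_G.
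$$
If $\mathcal C$ is ordered by cardinality, the matrix $(\#\Sur(H,G))_{G,H\in\mathcal C}$ is triangular with nonzero diagonal. Inverting it shows that each $\PP(L_n/\pi^\ell L_n\cong H)$ has a limit that does not depend on $(L_n)$. Take $H=\Gamma$.
\end{proof}

\section{Universality of the cokernel}\label{Sec4}

Fix a finite module $G$ of order $N\ge2$. Let $\widehat G$ be the group of complex characters of its additive group, and put $A=G\times\widehat G$, so that $|A|=N^2$. For $a=(g,\chi)$ and $b=(h,\psi)$ in $A$, define additive characters of $\Z_p$ and of $\OO$ by
$$
\beta_a(x)=\chi(xg)\quad(x\in\Z_p),\qquad
\beta_{a,b}(x)=\psi(xg)\,\chi(\sigma(x)h)\quad(x\in\OO).
$$
Their values are $N$-th roots of unity.

Let $X\in\HH_n(\OO)$. A homomorphism $\cok(X)\to G$ is a tuple $(g_i)\in G^n$ with $\sum_iX_{ij}g_i=0$ for every $j$. Detect the $j$-th equation by averaging over $\chi_j\in\widehat G$, and put $a_i=(g_i,\chi_i)$. Since $X_{ji}=\sigma(X_{ij})$, we get
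\begin{equation}\label{eq:fourier}
\begin{split}
\#\Hom(\cok(X),G)&=N^{-n}\sum_{\ba\in A^n}\prod_{i,j}\chi_j(X_{ij}g_i)\\
&=N^{-n}\sum_{\ba\in A^n}\prod_i\beta_{a_i}(X_{ii})\prod_{i<j}\beta_{a_i,a_j}(X_{ij}).
\end{split}
\end{equation}
The \emph{weight} $\wt(\ba)$ of $\ba=(a_1,\dots,a_n)$ is the number of nontrivial characters in the last two products:
$$
\wt(\ba)=\#\{i:\beta_{a_i}\ne1\}+\#\{(i,j):i<j,\ \beta_{a_i,a_j}\ne1\}.
$$
Each nontrivial character gives a saving, by the following form of \cite[Lemma 4.2]{Woo17}.

\begin{lemma}\label{lem:char}
If $\xi\in\Z_p$ is $\varepsilon$-balanced and $\beta$ is a nontrivial character of $\Z_p$ with $\beta^N=1$, then $|\EE(\beta(\xi))|\le\exp(-\varepsilon/N^2)$.
\end{lemma}

\begin{proof}
The kernel of $\beta$ is a proper subgroup containing $N\Z_p$, so it lies in $p\Z_p$. Let $\xi'$ be an independent copy of $\xi$. With probability at least $\varepsilon$, the difference $\xi-\xi'$ is a unit. In that event $\beta(\xi-\xi')$ is an $N$-th root of unity other than $1$, so its real part is at most $1-2/N^2$. Hence $|\EE(\beta(\xi))|^2=\EE(\operatorname{Re}\beta(\xi-\xi'))\le1-2\varepsilon/N^2\le\exp(-2\varepsilon/N^2)$.
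\end{proof}

Write $a\perp b$ if $\beta_{a,b}=1$. For $S\subseteq A$, let $S^\perp=\{a\in A:a\perp b\text{ for all }b\in S\}$. We need three facts.
\begin{enumerate}
\item[(i)] The relation $\perp$ is symmetric, because $\beta_{b,a}=\beta_{a,b}\circ\sigma$.
\item[(ii)] If $a\not\perp a$, then $\beta_a\ne1$, because $\beta_{a,a}(x)=\beta_a(x+\sigma(x))$.
\item[(iii)] We have $|S|\,|S^\perp|\le N^2$. Indeed, $(a,b)\mapsto\beta_{a,b}(1)=\psi(g)\chi(h)$ is a perfect pairing on the abelian group $A$, and $S^\perp$ annihilates the subgroup generated by $S$.
\end{enumerate}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:count}
There is a $\gamma>0$, depending only on $N$, such that for all $n\ge1$ and $0<\rho<1$,
$$
N^{-n}\sum_{\substack{\ba\in A^n\\ \wt(\ba)>0}}\rho^{\wt(\ba)}\le2^{N^2}\bigl(\exp(-\gamma n)+(1+N\theta)^n-1+\theta\bigr),
\qquad\text{where }\theta=\rho^{\gamma n/2}.
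$$
\end{proposition}

\begin{proof}
Put $t=1/(2N^2)$, and choose $\gamma>0$ so small that $t^{-N^2\gamma}(N-\frac12)\le N\exp(-\gamma)$. Call an element of $A$ \emph{frequent} in $\ba$ if it occurs at least $\gamma n$ times among $a_1,\dots,a_n$. In each of the two cases below we attach a set $S\subseteq A$ to $\ba$, and we bound the contribution of the tuples with a given $S$. There are at most $2^{N^2}$ choices of $S$.

\smallskip
\emph{Case 1: fewer than $N$ elements are frequent.} Let $S$ be a set of size $N-1$ containing all of them. At most $N^2\gamma n$ entries of $\ba$ lie outside $S$. The number of tuples with this property is at most
$$
t^{-N^2\gamma n}\sum_{\ba\in A^n}t^{\#\{i\,:\,a_i\notin S\}}\le t^{-N^2\gamma n}(N-1+N^2t)^n\le N^n\exp(-\gamma n),
$$
and each of them contributes at most $1$.

\smallskip
\emph{Case 2: at least $N$ elements are frequent.} Let $S$ consist of exactly $N$ of them, so that $|S^\perp|\le N$ by (iii). Let $k$ be the number of indices $i$ with $a_i\notin S^\perp$. For each such $i$ there are at least $\gamma n$ indices $j$ with $a_i\not\perp a_j$. By (i) and (ii), it follows that $\wt(\ba)\ge k\gamma n/2$. So the tuples with $k\ge1$ contribute at most
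$$
\sum_{k=1}^n\binom nkN^{n-k}(N^2)^k\theta^k=N^n\bigl((1+N\theta)^n-1\bigr).
$$
If $k=0$, then $S\subseteq\{a_1,\dots,a_n\}\subseteq S^\perp$, and comparing sizes shows that these three sets are equal. Thus $\ba\in S^n$, and $a_i\perp a_j$ for all $i,j$. If $\wt(\ba)>0$, then $\beta_{a_i}\ne1$ for some $i$. This $a_i$ is frequent, so $\wt(\ba)\ge\gamma n$. These tuples therefore contribute at most $N^n\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mom}]
Take expectations in \eqref{eq:fourier} with $X=X_n$, and put $\rho=\exp(-\varepsilon_n/N^2)$. A tuple of weight $0$ contributes exactly $1$ to the sum. If $\beta$ is a nontrivial character of $\OO$, then at least one of the characters $y\mapsto\beta(y)$ and $z\mapsto\beta(wz)$ of $\Z_p$ is nontrivial. So by independence and Lemma \ref{lem:char}, any tuple $\ba$ contributes at most $\rho^{\wt(\ba)}$ in absolute value. The hypothesis on $\varepsilon_n$ implies that $\theta=\exp(-\gamma n\varepsilon_n/(2N^2))$ satisfies $n\theta\to0$. Proposition \ref{prop:count} now gives
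$$
\EE(\#\Hom(\cok(X_n),G))=N^{-n}\,\#\{\ba\in A^n:\wt(\ba)=0\}+O\bigl(\exp(-\gamma n)+n\theta\bigr).
$$
The main term does not involve the law of $X_n$, and the same estimate (with $\varepsilon_n=\frac12$) holds for a Haar random matrix $X_n'$. Hence
$$
\EE(\#\Hom(\cok(X_n),G))-\EE(\#\Hom(\cok(X_n'),G))\longrightarrow0,
$$
exponentially fast if $\varepsilon_n$ is constant. For $G=0$ this is trivial. Since $\#\Hom(L,G)=\sum_{H}\#\Sur(L,H)$, where $H$ runs over the submodules of $G$, induction on $|G|$ gives the same statement with $\Sur$ in place of $\Hom$. The theorem follows from the first formula of Proposition \ref{prop:haar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X_n'$ be Haar random. By Theorem \ref{thm:mom}, Proposition \ref{prop:det} applies to both $\cok(X_n)$ and $\cok(X_n')$. It shows that $\PP(\cok(X_n)\cong\Gamma)$ and $\PP(\cok(X_n')\cong\Gamma)$ have the same limit, and that $u_n=\PP(\cok(X_n')=0)$ tends to $c_K$. By the second formula of Proposition \ref{prop:haar}, the common limit is $c_K|\Phi_\Gamma|/|\Aut(\Gamma)|$.
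\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{And76} G. E. Andrews, \emph{The theory of partitions}, Addison-Wesley, Reading, MA, 1976.

\bibitem{BKLPR15} M. Bhargava, D. M. Kane, H. W. Lenstra Jr., B. Poonen and E. Rains, Modeling the distribution of ranks, Selmer groups, and Shafarevich--Tate groups of elliptic curves, Camb. J. Math. 3 (2015), 275--321.

\bibitem{CKLPW15} J. Clancy, N. Kaplan, T. Leake, S. Payne and M. M. Wood, On a Cohen--Lenstra heuristic for Jacobians of random graphs, J. Algebraic Combin. 42 (2015), 701--723.

\bibitem{CL84} H. Cohen and H. W. Lenstra Jr., Heuristics on class groups of number fields, in \emph{Number theory, Noordwijkerhout 1983}, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem{FW89} E. Friedman and L. C. Washington, On the distribution of divisor class groups of curves over a finite field, in \emph{Th\'eorie des nombres (Quebec, 1987)}, de Gruyter, 1989, 227--239.

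\bibitem{Jac62} R. Jacobowitz, Hermitian forms over local fields, Amer. J. Math. 84 (1962), 441--465.

\bibitem{JLY26} J. Jung, J. Lee and M. Yu, Sharp threshold for universality of cokernels of classical random matrix models over the $p$-adic integers, arXiv:2603.12879.

\bibitem{Lee23} J. Lee, Universality of the cokernels of random $p$-adic Hermitian matrices, Trans. Amer. Math. Soc. 376 (2023). Statements and numbering are cited from arXiv:2205.09368.

\bibitem{NW22} H. H. Nguyen and M. M. Wood, Random integral matrices: universality of surjectivity and the cokernel, Invent. Math. 228 (2022), 1--76.

\bibitem{Saw20} W. Sawin, Identifying measures on non-abelian groups and modules by their moments via reduction to a local problem, arXiv:2006.04934.

\bibitem{SW22} W. Sawin and M. M. Wood, The moment problem for random objects in a category, arXiv:2210.06279.

\bibitem{She26} J. Shen, Quantitative universality for cokernels of matrices with symmetries, arXiv:2601.09704.

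\bibitem{Woo17} M. M. Wood, The distribution of sandpile groups of random graphs, J. Amer. Math. Soc. 30 (2017), 915--958.

\bibitem{Woo19} M. M. Wood, Random integral matrices and the Cohen--Lenstra heuristics, Amer. J. Math. 141 (2019), 383--398.

\bibitem{Woo22} M. M. Wood, Probability theory for random groups arising in number theory, Proc. Int. Cong. Math. 2022, Vol. 6, 4476--4508.

\end{thebibliography}

\end{document}
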